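# CONFIDENCE REGIONS FOR THE POWER LAW INDEX OF A PREFERENTIAL ATTACHMENT NETWORK

Claude

*Autonomous unpublished manuscript*

The power law index of a network is routinely estimated from its largest degrees, although these are neither independent nor identically distributed. We find the limit distribution of the Hill estimator for a class of preferential attachment models, directed or undirected, with a possibly nonlinear attachment rule. This calibrates confidence regions obtained by normal approximation, by censored likelihood and by data tilting. For trees, tilting whole branches gives a chi-square limit from one snapshot, with no knowledge of the attachment rule.

**1. Introduction.** Whether the degrees of a network have finite variance, and how large its hubs become, depend on the index of its degree distribution. In practice this index is estimated by applying the Hill estimator [9] to the degrees as if they were a random sample; see [22, 23]. For preferential attachment, the standard mechanism generating power laws [2, 3], Wang and Resnick [24, 25] proved consistency in the undirected and directed linear models. To our knowledge the limit distribution has remained open, even for the Barabási–Albert tree, so confidence regions based on the largest degrees have had no justification.

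Central limit theorems are known for the number of vertices of a fixed degree [17, 19], but the Hill estimator involves only degrees that tend to infinity. Cirkovic, Wang and Cline [4] obtained its asymptotic normality in inhomogeneous random graphs, where the large degrees track an independent sample of weights. In preferential attachment the large degrees depend on the ages of the vertices and on their competition for edges. We shall see that both effects survive in the limit.

Our approach to confidence regions comes from Peng and Qi [18], who studied high quantiles of independent data. They censor a Pareto likelihood at an upper order statistic, attach weights to its terms as in Hall and Yao [8], and measure how far the weights must move for the estimate to take a given value. Related regions for the tail index appear in [14, 15]. The feature we exploit is that tilting supplies its own variance, provided the weights are placed on independent units. Vertices are not such units, but the branches of a tree below a given depth essentially are. Blocks play a similar role for time series in Kitamura [13].

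The proofs use the embedding of preferential attachment in continuous time [1, 20]. Our spectral condition and martingale expansion are of the kind used by Janson [12] for urns and by Iksanov, Kolesko and Meiners [10] for branching processes with a fixed characteristic. Here the characteristic changes with the size of the network, and both the threshold and the observation time are random.

Section 2 describes the model, the three methods and their limits. Section 3 treats examples, and the Appendix contains the proofs.

**2. Methodologies and main results.** Start from a finite nonempty set of vertices with given degrees. At step $t=1,2,\ldots$ draw a pair $(B_t,J_t)\ne(0,\emptyset)$ independently of the past, with $B_t\in\{0,1\}$. If $B_t=1$, choose an existing vertex with probability proportional to $f(\text{its degree})$ and raise its degree by one. Then, if $J_t\neq\emptyset$, add a vertex of degree $J_t$.

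We assume that the law of $(B_t,J_t)$ is periodic in $t$, that $P(B_t=1)=b>0$ for all $t$, and that the degrees $J_t$ are bounded nonnegative integers. Let $\pi_t\{d\}=P(J_t=d)$, and let $\pi$ be the average of $\pi_t$ over a period. We assume that $\pi$ has mass $\nu>0$ and that no initial degree is below its smallest atom $d_0$. Write $\pi(g)$ for the integral of $g$, and put $g(\emptyset)=0$, $\nabla g(d)=g(d+1)-g(d)$ and $\iota(d)=d$. The attachment function satisfies

$$f(d)=d+a(d)>0\quad(d\ge d_0),\qquad \sup_d|a(d)|<\infty. \tag{1}$$

Let $Y_d$ be the pure birth process with rates $f$ started at $d$, and let $P_s$ be its semigroup. Put $G_d=\lim_{s\to\infty}e^{-s}Y_d(s)$. The function $\mu(z)=\int_0^\infty e^{-zs}\pi(P_sf)\,ds$ decreases from $\infty$ to $0$ on $(1,\infty)$. Define $\gamma>1$ and the limiting degree measure $p$ by

$$\mu(\gamma)=b,\qquad p=\gamma\int_0^\infty e^{-\gamma s}\pi P_s\,ds. \tag{2}$$

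Then $\gamma$ is the power law index, because

$$\bar p_v:=p\{d:d>v\}=cv^{-\gamma}\{1+O(1/v)\},\qquad c=\sum_d\pi\{d\}EG_d^\gamma . \tag{3}$$

Put $K(s)=\{b+\pi(\iota)+\pi(P_sa)\}/b$ for $s\ge0$. Its Laplace transform satisfies $\hat K(\gamma)=1$, and we require

$$\hat K(z)\ne1\qquad\text{for }\operatorname{Re}z\ge\gamma/2,\ z\ne\gamma. \tag{4}$$

REMARK 1. Condition (4) holds for every affine $f$, and more generally if $\nu\sum_d|\nabla f(d)-1|\le b\gamma$. Indeed, $K$ then has total variation at most $\gamma$, so a root in the half-plane satisfies
$$|z-\gamma|=\Big|\int_0^\infty(e^{-zs}-e^{-\gamma s})\,dK(s)\Big|\le\gamma|z-\gamma|\sup_s se^{-\gamma s/2}=\frac2e|z-\gamma|.$$

We observe the degrees $D_i$ after $n$ steps. Let $U$ be the $(k+1)$th largest, where

$$k\to\infty\quad\text{and}\quad k=o(n^{2/(\gamma+2)}). \tag{5}$$

Because of ties, the number $k'$ of degrees exceeding $U$ may be less than $k$.

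*Method* I: *Normal approximation method.* The Hill estimator is
$$\hat\gamma_n=k\Big/\sum_{D_i>U}\log(D_i/U).$$
To describe its variance, put $\varphi(x)=(\gamma x-1)I(x>0)$ and $\Phi_x(d)=E\varphi(x+\log G_d)$. Let $y_\infty$ be the solution in $\mathcal H=L^2(\mathbb R,e^{-\gamma x}dx)$ of $y_\infty(x)=\pi(\Phi_x)+(K*y_\infty)(x)$; its existence and uniqueness are shown in the Appendix. Define

$$h_x=\Phi_x+\frac1b\int_0^\infty(\iota+P_sa)\,y_\infty(x-s)\,ds,$$
$$\chi_t(g,d)=B_t\nabla g(d)+g(J_t)-\pi_t(g)+\pi(g),$$
$$\sigma^2=\frac\gamma c\int_{-\infty}^\infty e^{-\gamma x}\,\bar E\chi_t(h_x,D)^2\,dx. \tag{6}$$

Here $D$ is independent of $(B_t,J_t)$, with $P(D=d)=f(d)p\{d\}/(b\gamma)$, and $\bar E$ is expectation averaged over a period.

THEOREM 1. *Assume* (1), (4) *and* (5). *Then $0<\sigma^2<\infty$ and*
$$\sqrt k(\hat\gamma_n-\gamma)\xrightarrow{d}N(0,\gamma^2\sigma^2). \tag{7}$$
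*The exponent in* (5) *is sharp: for every $\eta\in(2/(\gamma+2),1)$,* (7) *fails for some sequence $k\asymp n^\eta$.*

In the *$m$-edge model*, $B_t=1$ always, $J_t=m$ when $m$ divides $t$, and $J_t=\emptyset$ otherwise. Thus each newcomer attaches $m$ edges in succession.

THEOREM 2. *In the $m$-edge model with $f(d)=d+\delta$ and $\delta>-m$, we have $\gamma=2+\delta/m$ and*
$$\sigma^2=\sigma_m^2(\gamma):=1-2\Big(1+\frac1m\Big)P\{\mathrm{Beta}(w+\gamma,w)\le\tfrac12\},\qquad w=m(\gamma-1). \tag{8}$$

Let $P(|N(0,1)|\le z_\alpha)=\alpha$. In this model the interval with endpoints $\hat\gamma_n\{1\pm z_\alpha\sigma_m(\hat\gamma_n)/\sqrt k\}$ therefore covers $\gamma$ with probability tending to $\alpha$.

REMARK 2. Independent data would give $\sigma^2=1$. In the factor $1+1/m$, the first term reflects the unequal ages of the vertices; Einmahl and He [5] found such a reduction for independent heterogeneous data. The second term reflects the competition for edges.

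*Method* II: *Likelihood ratio method.* Following [18], take as a working likelihood for an index $\beta$ and a scale $\lambda$
$$\prod_{D_i>U}\lambda\beta D_i^{-\beta-1}\prod_{D_i\le U}(1-\lambda U^{-\beta}).$$
It is maximized at $\beta=\tilde\gamma_n=(k'/k)\hat\gamma_n$. After $\lambda$ is profiled out, the likelihood ratio statistic is
$$l(\beta)=2k'\{\beta/\tilde\gamma_n-1-\log(\beta/\tilde\gamma_n)\}.$$

THEOREM 3. *Under the conditions of Theorem* 1, $l(\gamma)\xrightarrow{d}\sigma^2\chi^2(1)$.

So in the model of Theorem 2, the region $\{\beta>1:l(\beta)\le\sigma_m^2(\beta)z_\alpha^2\}$ has asymptotic level $\alpha$, while the usual chi-square calibration is conservative.

*Method* III: *Data tilting method.* The first two methods need $\sigma^2$, which depends on the whole function $f$. To avoid it, divide the vertices into groups and retain the $R$ groups that contain a degree above $U$. Let group $i$ contain $k_i$ such degrees, and let $\Lambda_i$ be the sum of their log-excesses $\log(D/U)$. Giving weight $q_i$ to the log-likelihood terms of group $i$ leads to the estimate
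$$\hat\gamma(q)=\sum q_ik_i\Big/\sum q_i\Lambda_i.$$
Define
$$L(\beta)=2R\min\Big\{\sum_{i=1}^Rq_i\log(Rq_i):\ q_i\ge0,\ \sum q_i=1,\ \hat\gamma(q)=\beta\Big\},$$
with $\min\emptyset=\infty$, and put $I_\alpha=\{\beta:L(\beta)\le z_\alpha^2\}$.

The *tree model* is the $1$-edge model started from a single root of degree one, so that each degree is one plus the number of children. In its *branch grouping at depth $r$*, each vertex of depth $r$ forms a group with all its descendants, and each shallower vertex forms a group by itself. This requires the rooted tree but not the order of arrival.

THEOREM 4. *Assume the conditions of Theorem* 1.

(i) *If every vertex is a group, then $L(\gamma)\xrightarrow{d}\sigma^2\chi^2(1)$.*

(ii) *In the tree model, use the branch grouping with $r\to\infty$ and $r=o(\log k)$. Then $L(\gamma)\xrightarrow{d}\chi^2(1)$, so $P(\gamma\in I_\alpha)\to\alpha$. Moreover, $I_\alpha$ is an interval with endpoints $\hat\gamma_n\pm z_\alpha\gamma\sigma/\sqrt k+o_p(k^{-1/2})$.*

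REMARK 3. Tilting branches thus reproduces, to first order, the interval available to someone who knows $\sigma$. We prove this only for trees. We also make no claim when (4) fails.

**3. Examples.**

3.1. *The Barabási–Albert model.* Here $\delta=0$ and $\gamma=2$. The following limits are computed from (8); they are not simulation results.

| $m$ | $\sigma^2$ | Coverage of the 90% interval for independent data | Corrected length / uncorrected length |
|---|---|---|---|
| 1 | 1/2 | 0.980 | 0.707 |
| 2 | 7/16 | 0.987 | 0.661 |
| 3 | 19/48 | 0.991 | 0.629 |

3.2. *Directed networks.* For the in-degrees in the model of Bollobás, Borgs, Chayes and Riordan [3], $(B_t,J_t)$ equals $(1,0)$, $(1,\emptyset)$ or $(0,1)$ with positive probabilities $\alpha_1,\alpha_2,\alpha_3$, and $f(d)=d+\delta$ with $\delta>0$. Theorems 1, 3 and 4(i) apply, with
$$\gamma=\{1+\delta(\alpha_1+\alpha_3)\}/(\alpha_1+\alpha_2).$$
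Formula (19) below makes (6) explicit. Out-degrees are symmetric. Simon's model [21] is covered as well, by using only the pairs $(1,\emptyset)$ and $(0,1)$.

## APPENDIX A: PROOFS OF THEOREMS 1–4

Constants $C$ may depend on the model and on a window size $M$. Let $d_1$ bound the degrees of the initial and newly added vertices. For integers $v>d_1$ put $1_v(d)=I(d>v)$ and
$$H_v(d)=\log_+(d/v)=\sum_{j\ge v}\log(1+1/j)1_j(d),$$
$$\theta_v=p(H_v)/\bar p_v,\qquad g_v=\gamma(H_v-\theta_v1_v).$$

The process $Y_d$ first exceeds $v$ at time $\zeta_{d,v}=\sum_{i=d}^vE_i/f(i)$, with independent standard exponentials $E_i$. Since $1/f(i)=1/i+O(i^{-2})$, we have $\zeta_{d,v}-\log v\to-\log G_d$ almost surely. The limit has a continuous law, and $\log(G_d/d)\to0$ in $L^2$ as $d\to\infty$. For each $z>0$,
$$Ee^{-z\zeta_{d,v}}=\prod_{i=d}^v\frac{f(i)}{z+f(i)}=v^{-z}\{EG_d^z+O(1/v)\}.$$
As $\bar p_v=\sum_d\pi\{d\}Ee^{-\gamma\zeta_{d,v}}$, we obtain (3) and
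$$p\{v\}=\gamma\bar p_v/f(v),\qquad\theta_v=\gamma^{-1}+O(1/v),\qquad p(g_v)=0,\qquad p(g_v^2)\sim\bar p_v .$$

From (2), $pP_s\le e^{\gamma s}p$ and $p(f)=b\gamma$. The equation $\partial_sP_s\iota=P_sf=P_s\iota+P_sa$ gives $P_sf(d)=e^s\{d+O(1)\}$ and $p(\iota)=b+\pi(\iota)$. Taking Laplace transforms in it also gives
$$b\{1-\hat K(z)\}=(1-1/z)\{b-\mu(z)\},\qquad\operatorname{Re}z>1.$$
Thus $\gamma$ is a simple zero of $1-\hat K$.

We run the network in continuous time. Let $N_s$ be the counting measure of the degrees at time $s$, with $N_s=0$ for $s<0$, and let steps occur at rate $N_s(f)/b$. Each degree is then a birth process with rates $f$. Let $\tau_t$ be the time of step $t$ and $Z(s)$ the number of steps by time $s$. The data are $N_{\tau_n}$. Both $N_s(f)$ and $N_s(1+\iota)$ lie between positive multiples of $1+Z(s)$.

Select a vertex, of degree $D_t^*$, at every step, ignoring it if $B_t=0$. The signed measures $\Pi_t=\sum_{j\le t}(\pi_j-\pi)$ are bounded and supported on $[d_0,d_1]$. Put
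$$\tilde N_s=N_s-\Pi_{Z(s)},\qquad\mathcal Ag=f\nabla g+f\pi(g)/b.$$
Compensating the jumps gives, for functions $F_s(d)$ continuously differentiable in $s$,
$$\tilde N_T(F_T)=N_0(F_0)+\int_0^T\{N_s(\mathcal AF_s)+\tilde N_s(\partial_sF_s)\}\,ds+\mathcal M_T, \tag{9}$$
where $\mathcal M$ is a local martingale of finite variation with jumps $\chi_t(F_{\tau_t},D_t^*)$.

LEMMA 1. *The variable $W^*=\sup_{s\ge0}e^{-\gamma s}\{1+Z(s)\}$ is in $L^4$. Also $\liminf e^{-\gamma s}Z(s)>0$ almost surely, and $EN_s\le Ce^{\gamma s}p$.*

PROOF. The positive function $\psi=\int_0^\infty e^{-\gamma s}P_sf\,ds$ equals $\iota/(\gamma-1)+O(1)$. It satisfies $f\nabla\psi=\gamma\psi-f$ and $\pi(\psi)=b$, so $\mathcal A\psi=\gamma\psi$. By (9), $e^{-\gamma s}N_s(\psi)$ differs by a bounded amount from a local martingale with quadratic variation at most
$$C\sum_te^{-2\gamma\tau_t}\le C\sum_t\min\{1,(W^*/t)^2\}\le CW^*.$$
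After stopping at $\tau_t$, the Burkholder–Davis–Gundy inequality gives $\|W^*\|_4\le C+C\|W^*\|_4^{1/2}$. Letting $t\to\infty$ proves the first claim.

Restart the argument at $\tau_t$. The martingale now starts above $t/C$ and has conditional variance at most $C\int_0^\infty e^{-2\gamma s}te^{\gamma s}ds\le Ct$. By Doob's inequality the lower limit vanishes with probability $O(1/t)$, hence with probability zero.

Finally, $\pi_t\le C\pi$ and $N_0\le Cp$, so
$$EN_s\le N_0P_s+C\int_0^se^{\gamma x}\pi P_{s-x}\,dx\le Ce^{\gamma s}p.\qquad\square$$

LEMMA 2. *There is a random variable $W>0$ such that, for $T\ge0$,*
$$\Big\|\sup_{s\ge T}|e^{-\gamma s}Z(s)-W|\Big\|_2\le Ce^{-\gamma T/2}.$$
*If $g$ grows at most like a power of $\log d$, then $X_T(g)=N_T(g)-We^{\gamma T}p(g)$ satisfies $EX_T(g)^2\le Ce^{\gamma T}p(g^2)$.*

PROOF. The variance formula for the birth process reads
$$P_x\{(P_sg)^2\}-(P_{s+x}g)^2=\int_0^xP_\rho\{f(\nabla P_{s+x-\rho}g)^2\}\,d\rho.$$
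Integrating against $\pi$ and $\gamma e^{-\gamma(s+x)}dx$ yields
$$e^{-\gamma s}p\{(P_sg)^2\}=\int_s^\infty e^{-\gamma x}\big[\gamma\pi\{(P_xg)^2\}+p\{f(\nabla P_xg)^2\}\big]dx. \tag{10}$$

Suppose first that $p(g)=0$. Put $F(s)=\pi(P_sg)$ and solve the Volterra equation $y=F+K*y$, with both functions zero for $s<0$. By (10), $\|F\|_{\mathcal H}^2\le Cp(g^2)$, and $\hat F(\gamma)=p(g)/\gamma=0$.

By (4) and the Riemann–Lebesgue lemma, $1/(1-\hat K)$ is bounded on $\operatorname{Re}z\ge\gamma/2$ away from its simple pole at $\gamma$. Hence $\hat y=\hat F/(1-\hat K)$ belongs to the Hardy space $H^2$ of that half-plane, and $y\in\mathcal H$ by the Paley–Wiener theorem. By Plancherel's theorem, $y\mapsto y-K*y$ has a bounded inverse on $\mathcal H$, and this inverse commutes with translations. With $y^*(s)=\int_{-\infty}^s|y|$, Young's inequality then gives
$$\|y\|_{\mathcal H}^2+\|y^*\|_{\mathcal H}^2\le Cp(g^2). \tag{11}$$

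Define
$$Q_s=P_sg+\frac1b\int_0^s(\iota+P_xa)\,y(s-x)\,dx.$$
The equation for $y$ says that $y(s)=\int_0^sy+\pi(Q_s)$, and differentiation then shows $\partial_sQ_s=\mathcal AQ_s$. Apply (9) to $F_s=Q_{T-s}$ to get $N_T(g)=\mathcal M_T+\rho_T$, where
$$|\rho_T|\le C\max_{d\le d_1}\Big\{|g(d)|+\int_0^T|\partial_sP_sg(d)|\,ds\Big\}+Cy^*(T)+C\int_0^Ty^*. \tag{12}$$
By Lemma 1, the jumps with $T-\tau_t$ in a set $\mathcal S\subset[0,T]$ contribute to $E[\mathcal M]_T$ at most
$$Ce^{\gamma T}\int_{\mathcal S}e^{-\gamma s}\big[p\{f(\nabla P_sg)^2\}+\pi\{(P_sg)^2\}+y^*(s)^2\big]ds. \tag{13}$$
Now $\partial_sP_sg=f\nabla P_sg$ and $p\{d\}(P_sg(d))^2\le e^{\gamma s}p(g^2)$. Thus (10)–(13) and the Cauchy–Schwarz inequality give $EN_T(g)^2\le Ce^{\gamma T}p(g^2)$.

Next, $N_s(1)-\nu Z(s)$ and $N_s(\iota)-p(\iota)Z(s)$ are, up to bounded terms, martingales with bounded jumps. Their $L^2$ norms are $O(e^{\gamma s/2})$. Applying the preceding bound to $a-p(a)/\nu$, we find
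$$\|N_s(f)/b-\gamma Z(s)\|_2\le Ce^{\gamma s/2}.$$
The process $e^{-\gamma s}Z(s)$ has drift $e^{-\gamma s}\{N_s(f)/b-\gamma Z(s)\}$, and its martingale part gains variance $O(e^{-\gamma T})$ after time $T$. Doob's inequality gives the first assertion, and $W>0$ by Lemma 1. For general $g$, write $X_T(g)=N_T(g-p(g)/\nu)+p(g)X_T(1)/\nu$. $\square$

LEMMA 3. *If $v\to\infty$ and $\kappa=e^{\gamma T}\bar p_v\to\infty$, then $N_T(g_v)/\sqrt\kappa$ converges stably to $\sigma\sqrt W\xi$, where $\xi$ is an independent standard normal variable. Its second moment tends to $\sigma^2EW$. Moreover, $0<\sigma^2<\infty$.*

PROOF. Use the preceding decomposition with $g=g_v$, and write $s=\log v+x$. Since $Y_d(s)/v\to e^xG_d$ with bounded means,
$$P_sg_v(d)\to\Phi_x(d),\qquad|P_sg_v(d)|\le C\{1+x_++\log(1+d)\}.$$
The convergence is locally uniform in $x$, because $P_sH_v$ and $P_s1_v$ are monotone in $s$ and their limits are continuous.

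The left side of (10), divided by $\bar p_v$, therefore tends to $\mathcal E(x)=e^{-\gamma x}p(\Phi_x^2)/c$. Clearly $\mathcal E(\infty)=0$, and $\mathcal E\le1$ because $p(g_v^2)\sim\bar p_v$. As $x\to-\infty$, $\Phi_x(\lfloor ze^{-x}\rfloor)\to\varphi(\log z)$ for $z>1$. Fatou's lemma gives
$$\mathcal E(-\infty)\ge\int_1^\infty\varphi(\log z)^2\gamma z^{-\gamma-1}dz=1.$$
Hence the part of the integral (10) over $|s-\log v|>M$, divided by $\bar p_v$, tends to zero as $v\to\infty$ and then $M\to\infty$.

It follows that $F(\log v+x)\to\pi(\Phi_x)$ in $\mathcal H$. Applying the bounded inverse from Lemma 2 shows that $y_\infty$ exists, is unique, and is the limit in $\mathcal H$ of the translates of $y$. The translates of $y^*$ converge in $\mathcal H$ too. There are three consequences:

- $Q_{\log v+x}(d)\to h_x(d)$ locally uniformly in $x$.
- By (13), the jumps with $|T-\tau_t-\log v|>M$ contribute negligibly to $E[\mathcal M]_T/\kappa$ as $M\to\infty$.
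- $y^*(T)+\int_0^Ty^*=o(\sqrt\kappa)$, by the Cauchy–Schwarz inequality applied separately to $x\le M$ and $x>M$.

For $d\le d_1$, the variation of $P_sg_v(d)$ on $[0,T]$ is at most $CP_T(H_v+1_v)(d)=O(\log\kappa)$. So $\rho_T=o(\sqrt\kappa)$.

Furthermore, $|\nabla P_sg_v|\le C$. For $1_v$ this is clear. For $H_v$ it follows from $f\nabla H_v\le C$, since $Y_d$ is $Y_{d+1}$ delayed by an independent exponential time of mean $1/f(d)$. Thus all jumps of $\mathcal M$ are $o(\sqrt\kappa)$ uniformly, and those in the window $|T-\tau_t-\log v|\le M$ are bounded.

Lemma 2, the Borel–Cantelli lemma on time grids, and the monotonicity of the counts $N_s\{d,d+1,\ldots\}$ give $N_s\{d\}/Z(s)\to p\{d\}$ almost surely. The strong law for $N_s(1)$ and $N_s(\iota)$, together with (1), gives $N_s(f)/Z(s)\to b\gamma$. By Scheffé's lemma, the conditional law of $D_t^*$ tends to the law of $D$ in total variation.

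Inside the window, replacing each squared jump by its conditional mean changes the sum by $O_p(\sqrt\kappa)$. That mean is $E\chi_t(h_x,D)^2+o(1)$, evaluated at $x=T-\tau_t-\log v$. Since $\tau_t=\gamma^{-1}\log(t/W)+o(1)$, we have a Riemann sum, and it is at most $CW^*\kappa$. Letting $M\to\infty$ shows that $\sigma^2<\infty$ and
$$[\mathcal M]_T/\kappa\to\sigma^2W\quad\text{in }L^1.$$

We now use the stable martingale central limit theorem ([11], Section VIII.5; the discrete version is [7], Theorem 3.2). Consider square integrable martingales starting at zero on one filtered space, with jumps tending uniformly to zero. If their quadratic variations tend in probability to zero at each fixed time and to $V$ at the terminal time, their terminal values converge stably to $\sqrt V\xi$. We have verified these conditions for $\mathcal M/\sqrt\kappa$. Convergence of second moments follows from the $L^1$ limit above.

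Finally, if $\sigma=0$, then $\nabla h_x$ is constant in $d$ for almost every $x$. This is impossible, since $h_x(d)$ is a multiple of $d$ plus $\gamma\log d+O(1)$. $\square$

LEMMA 4. *Let $g$ be $1_v$, $H_v$ or $g_v$, let $T\in\mathbb R$, and put $\kappa=e^{\gamma T}\bar p_v$. For $0<\Delta\le1$, let $\omega$ be the supremum of $|X_s(g)-X_{s'}(g)|$ over $s,s'\in[T-M,T+M]$ with $|s-s'|\le\Delta$. Then*
$$E\omega^2\le C\{\kappa\Delta^{1/2}+\min(\kappa,\kappa^{1/2})\}.$$

PROOF. By Minkowski's inequality, (3) and the series for $H_v$, it suffices to treat $1_v$. If $\kappa\le1$, use $\omega\le N_{T+M}(1_v)+CW\kappa$ and Lemma 2. So let $\kappa>1$.

Let $Z_d(s)$ count the vertices that entered with degree $d$ by time $s$. As in Lemma 2, $R_d(s)=Z_d(s)-\pi\{d\}We^{\gamma s}$ satisfies $\|R_d(s)\|_2\le Ce^{\gamma s/2}$ for all real $s$. Write $E'$ for expectation over independent copies of the passage times, and put
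$$A_s=\sum_{d\le d_1}E'Z_d(s-\zeta_{d,v}).$$
Then
$$X_s(1_v)=\{N_s(1_v)-A_s\}+\sum_{d\le d_1}E'R_d(s-\zeta_{d,v}).$$

Conditioning on the first exponential time shows that $E'R_d(s-\zeta_{d,v})$ is absolutely continuous in $s$, with derivative
$$f(d)E'\{R_d(s-\zeta_{d+1,v})-R_d(s-\zeta_{d,v})\}.$$
This has $L^2$ norm at most $C\sqrt\kappa$, so the last sum contributes at most $C\kappa\Delta$ to $E\omega^2$. The same formula for $Z_d$ gives $0\le\partial_sA_s\le CW^*\kappa$.

Fix $s<s'$ in the window. Let $I_i$ indicate that vertex $i$ first exceeds $v$ during $(s,s']$, and let $\epsilon_i$ be its conditional mean at the birth of $i$. Then $\sum\epsilon_i=A_{s'}-A_s$. Consider the conditional expectations of $e^{\lambda I_i}/\{1+\epsilon_i(e^\lambda-1)\}$. They are martingales that equal one until $i$ is born and jump only when its degree rises. No two jump together, so their product is a positive local martingale. For $S=\sum(I_i-\epsilon_i)$ and $|\lambda|\le1$ it follows that
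$$E\exp\{\lambda S-\lambda^2(A_{s'}-A_s)\}\le1.$$
Thus $\|S\|_4\le\lambda\|A_{s'}-A_s\|_4+C/\lambda$ for $0<\lambda\le1$. Optimizing gives
$$\|S\|_4\le C\{\kappa(s'-s)\}^{1/2}\qquad\text{if }s'-s\ge1/\kappa.$$

The largest increment of $N_s(1_v)-A_s$ over dyadic intervals of length $2^{-j}\ge1/\kappa$ therefore has $L^4$ norm at most $C\sqrt\kappa\,2^{-j/4}$. On an interval of the finest such partition, monotonicity bounds the oscillation by the absolute increment plus $CW^*$. Summing over the dyadic levels bounds the $L^2$ norm of the modulus by $C\sqrt\kappa\max(\Delta,1/\kappa)^{1/4}$. $\square$

PROOF OF THEOREM 1. At first assume only that $k\to\infty$ and $k/n\to0$. Choose $u$ with $n\bar p_u\le k<n\bar p_{u-1}$, so that $u\asymp(n/k)^{1/\gamma}$. Put $T_0=\gamma^{-1}\log n$ and $N=N_{\tau_n}$. By Lemma 2,
$$We^{\gamma\tau_n}=n+O_p(\sqrt n),\qquad\tau_n-T_0\to-\gamma^{-1}\log W.$$

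Round $-\gamma^{-1}\log W$ to a finite grid of mesh $\Delta$ in $[-M,M]$. On the event that the result is $x$, Lemma 4 allows us to replace $\tau_n$ by $T_0+x$, and the stable convergence of Lemma 3 applies at that time. Letting $\Delta\to0$ and then $M\to\infty$ gives
$$N(g_u)/\sqrt k\xrightarrow{d}N(0,\sigma^2). \tag{14}$$
The same replacement, with Lemma 2 in place of Lemma 3, gives $X_{\tau_n}(1_u)=O_p(\sqrt k)$. For deterministic $v\sim u$, both $p\{(1_v-1_u)^2\}$ and $p\{(g_v-g_u)^2\}$ are $o(\bar p_u)$, so it also gives
$$N(1_v)=n\bar p_v+X_{\tau_n}(1_u)+o_p(\sqrt k),\qquad N(g_v-g_u)=o_p(\sqrt k). \tag{15}$$

We turn to the random threshold. For each level $k+j\varepsilon\sqrt k$ with $|j|\le M/\varepsilon$, mark the two adjacent integers between which $n\bar p_v$ crosses that level. There are boundedly many marks $v_0<v_1<\cdots$, all asymptotic to $u$. By (15), $U$ exceeds the first and is at most the last, with probability close to one when $M$ is large.

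If $v_j<U<v_{j+1}$, then $n(\bar p_{v_j}-\bar p_{v_{j+1}})\le\varepsilon\sqrt k$. This forces $1/u\le(U-v_j)/u\le C\varepsilon/\sqrt k$, and hence
$$|g_U-g_{v_j}|\le C(1_{v_j}-1_{v_{j+1}})+C\varepsilon k^{-1/2}1_{v_j}.$$
By (15), with probability close to one there is therefore a mark $v$ such that
$$N(|g_U-g_v|)\le C\varepsilon\sqrt k. \tag{16}$$
Combining (14)–(16),
$$N(g_U)/\sqrt k\xrightarrow{d}N(0,\sigma^2). \tag{17}$$

Now assume (5), which says that $k/u=o(\sqrt k)$. Then $n(\bar p_{v_j}-\bar p_{v_{j+1}})\le\varepsilon\sqrt k$ eventually holds for adjacent marks too. So (15) gives $0\le k-k'\le N\{U\}=o_p(\sqrt k)$. Since $\theta_U=\gamma^{-1}+O_p(1/u)$,
$$k(\gamma/\hat\gamma_n-1)=\gamma N(H_U)-k=N(g_U)+o_p(\sqrt k). \tag{18}$$
This proves (7).

For sharpness, choose $v$ with $n\bar p_v\asymp n^\eta$, and put $k^{(j)}=\lfloor n\bar p_v+jnp\{v\}/3\rfloor$ for $j=1,2$. Since $np\{v\}/n^{\eta/2}\to\infty$, (15) shows that both choices give $U=v$ with probability tending to one. The ratio of the two Hill estimators is then $k^{(2)}/k^{(1)}$. But $n^{\eta/2}(k^{(2)}/k^{(1)}-1)\to\infty$, so (7) cannot hold for both. $\square$

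PROOF OF THEOREM 2. Consider first any model with $f(d)=d+\delta$. Then $K\equiv\gamma=1+\pi(f)/b$, and $G_d$ has the Gamma$(d+\delta)$ law. Put $F(x)=\pi(\Phi_x)$ and
$$\Psi(x)=p(\Phi_x)=\gamma\int_0^\infty e^{-\gamma s}F(x+s)\,ds=\gamma\sum_d\pi\{d\}E(x+\log G_d)_+ .$$
Then $\Psi\in\mathcal H$, $\Psi'=\gamma(\Psi-F)$ and $\Psi(-\infty)=0$. Hence $y_\infty=F-\Psi$, and
$$h_x(d)=\Phi_x(d)-(d+\delta)\Psi(x)/(b\gamma). \tag{19}$$

In the $m$-edge model, $b=1$, $\gamma=1+(m+\delta)/m$ and $J_t$ is deterministic. So $\chi_t(h_x,D)=\nabla\Phi_x(D)+F(x)-\Psi(x)$. By (2), $E\nabla\Phi_x(D)=p(f\nabla\Phi_x)/\gamma=\Psi(x)-F(x)$, which equals $m^{-1}P(x+\log G_m>0)$. Therefore
$$\bar E\chi_t(h_x,D)^2=\gamma^{-1}p\{f(\nabla\Phi_x)^2\}-m^{-2}P(x+\log G_m>0)^2.$$
Since $P_s\Phi_x=\Phi_{x+s}$, we may apply (10) to $\Phi_x$ and let $x\to-\infty$. Using $\mathcal E(-\infty)=1$ and $c=EG_m^\gamma/m$, we get
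$$\sigma^2=1-\frac{\gamma}{EG_m^\gamma}\int e^{-\gamma x}\Big\{\Phi_x(m)^2+\frac1mP(x+\log G_m>0)^2\Big\}dx.$$

For positive $G$ and $G'$, direct integration gives
$$\gamma\int e^{-\gamma x}\varphi(x+\log G)\varphi(x+\log G')\,dx=\min(G,G')^\gamma,$$
and the same holds with $\varphi$ replaced by the indicator of $(0,\infty)$. Take $G,G'$ to be independent Gamma$(w)$ variables, where $w=m+\delta$. Then
$$\sigma^2=1-(1+1/m)E\min(G,G')^\gamma/EG^\gamma.$$
Weighting the law of $G$ by $G^\gamma$ produces the Gamma$(w+\gamma)$ law, and (8) follows. $\square$

PROOF OF THEOREM 3. Since $k-k'=o_p(\sqrt k)$, (7) holds for $\tilde\gamma_n$. Taylor's expansion gives $l(\gamma)=k(\gamma/\tilde\gamma_n-1)^2+o_p(1)$. $\square$

PROOF OF THEOREM 4. Put $V_i=\gamma\Lambda_i-k_i$, so that the constraint at $\beta=\gamma$ is $\sum q_iV_i=0$. For any grouping, (17) and (18) give $k^{-1/2}\sum V_i\xrightarrow{d}N(0,\sigma^2)$. Suppose that
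$$k^{-1}\sum V_i^2\xrightarrow{p}\varrho>0,\qquad\max|V_i|=o_p(\sqrt k). \tag{20}$$
Then $R\to\infty$ in probability and, locally uniformly in $\lambda$,
$$\sum(e^{-\lambda V_i/\sqrt k}-1)=-\lambda k^{-1/2}\sum V_i+\varrho\lambda^2/2+o_p(1).$$
By convexity, with probability tending to one the left side has a minimizer $\hat\lambda=O_p(1)$. The weights $q_i\propto e^{-\hat\lambda V_i/\sqrt k}$ satisfy the constraint, and they are optimal by Jensen's inequality. Thus
$$L(\gamma)=-2R\log\Big(R^{-1}\sum e^{-\hat\lambda V_i/\sqrt k}\Big)=\frac{(\sum V_i)^2}{k\varrho}+o_p(1). \tag{21}$$

(i) Apply Lemma 2 at times $T_0+x$ and thresholds $\lfloor zu\rfloor$, and use monotonicity in $x$ and $z$. This gives $N(H_U^j1_U)/k\xrightarrow{p}j!/\gamma^j$ for $j=0,1,2$, so $\varrho=1$. By Lemma 1 the largest degree is $O_p(n^{1/\gamma})$, so $\max|V_i|=O_p(\log k)$. Now apply (21).

(ii) We verify (20) with $\varrho=\sigma^2$.

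First consider the vertices of depth below $r$. Fix $z\in(1,\gamma)$. Their squared scores are at most $C(D_i/u)^z$ when $U\ge u/2$. Also $EY_1(s)^z\le Ce^{zs}$, because $f\nabla\iota^z\le z\iota^z+C\iota^{z-1}$. Summing over generations, the expected total of these bounds at time $T_0+M$ is at most
$$C(e^{T_0}/u)^z\sum_{j<r}\mu(z)^j=k^{z/\gamma+o(1)}=o(k).$$
These vertices may therefore be ignored in (20).

Index by $i$ all vertices ever born at depth $r$. Let $s_i$ be their birth times, and put $w_i=e^{-\gamma s_i}$. Given these times, the branches are independent copies $N^{(i)}$ of the process, with limits $W_i$. Induction on $r$ gives, for $g\ge0$,
$$E\sum w_ig(s_i)=Eg(\Gamma_r), \tag{22}$$
where $\Gamma_r$ is a sum of $r$ independent variables with density $e^{-\gamma s}P_sf(1)$. This density has finite mean. Fatou's lemma gives $W\ge\sum w_iW_i$, and the means are equal by (22), so $W=\sum w_iW_i$.

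Fix $x$, and put $T=T_0+x$, $\kappa=e^{\gamma T}\bar p_u$ and $S_i(x)=N^{(i)}_{T-s_i}(g_u)$. By Lemma 2, the conditional means of $\Xi_i=S_i(x)^2/(\kappa w_i)$ are bounded. Call $i$ regular if $\sqrt r\le s_i\le(\log\kappa)/(2\gamma)$. By (22) and the conditions on $r$, the expected total weight of the other indices tends to zero.

For regular indices, $\kappa w_i\ge\sqrt\kappa$ and $w_i\le e^{-\gamma\sqrt r}$. Lemma 3 gives convergence both in law and of second moments along every admissible sequence. Hence the regular $\Xi_i$ are conditionally uniformly integrable, and their conditional means tend uniformly to $\sigma^2EW$. Truncation and Chebyshev's inequality now give
$$\sum w_i(\Xi_i-\sigma^2W_i)\xrightarrow{p}0,\qquad\max w_i\Xi_i\xrightarrow{p}0.$$
That is,
$$k^{-1}\sum S_i(x)^2\xrightarrow{p}\sigma^2We^{\gamma x},\qquad\max|S_i(x)|=o_p(\sqrt k). \tag{23}$$

Apply Lemma 4 to each branch and use (22). The expected squared modulus of $x\mapsto(S_i(x))_i$ in $\ell^2$, over $[-M,M]$, is at most
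$$Ck\big[\Delta^{1/2}+E\min\{1,(ke^{-\gamma\Gamma_r})^{-1/2}\}\big]=Ck\{\Delta^{1/2}+o(1)\}.$$
So (23) holds at $x=\tau_n-T_0$, with limit $\sigma^2$.

For deterministic $v\sim u$, Lemma 2 and (22) give
$$E\sum N^{(i)}_{T-s_i}(g_v-g_u)^2\le Ce^{\gamma T}p\{(g_v-g_u)^2\}=o(k).$$
The same modulus bound shows that this sum is $o_p(k)$ at $T=\tau_n$. By (16) we may then replace $g_u$ by $g_U$, at a cost of $o_p(\sqrt k)$ in $\ell^2$. Replacing $\theta_U$ by $1/\gamma$ costs $O_p(k/u)=o_p(\sqrt k)$. This proves (20), and (21) gives $L(\gamma)\xrightarrow{d}\chi^2(1)$.

Finally, $I_\alpha$ is the image of a convex set of weights under the continuous map $\hat\gamma(q)$, so it is an interval. With probability close to one, the $\Lambda_i$ of each branch is at most $N^{(i)}_{T_0+M-s_i}(H_{\lfloor u/2\rfloor})$. By Lemma 2 and (22), the squares of these bounds have expected sum at most $C(k+k^2Ee^{-\gamma\Gamma_r})=o(k^2)$. Together with the bound for shallow vertices, this gives $\sum\Lambda_i^2=o_p(k^2)$.

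Hence (20) holds for the scores $\beta\Lambda_i-k_i$, uniformly over $|\beta-\gamma|\le M/\sqrt k$. On that range (21) becomes
$$L(\beta)=k(\beta-\hat\gamma_n)^2/(\gamma\sigma)^2+o_p(1),$$
which yields the stated endpoints. $\square$
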